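\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\hatP}{\widehat{P}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Rows, Columns, and Twists of Generalized Snake Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Von Bell, Braun, Hanely, Serhiyenko, Vega, Vindas-Mel\'endez, and Yip proved that twists of the canonical triangulation of certain order polytopes are regular, with explicit height functions. Their proof is an induction on determinants with thirty-six cases. We give a short proof by showing that an elementary twist exchanges two rows or two columns of an array, and is therefore an affine symmetry of the polytope. It follows that twists preserve all regular triangulations. The same array gives short proofs of their theorems on volume bounds, circuits, unimodularity, and flips.
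\end{abstract}

\maketitle

\section{Introduction}

Stanley~\cite{Stanley} showed that the order polytope of a finite poset is triangulated by the chains in its lattice of filters. Much less is known about its other triangulations. Von Bell et al.~\cite{BBH} studied them for the posets $Q_\bw$ whose lattice of filters is a generalized snake poset, that is, a strip of squares, with a new minimum and maximum adjoined. When the strip never turns twice in succession, they defined a group of permutations of the vertices of $\cO(Q_\bw)$, called twists. Their principal result on triangulations~\cite[Theorem 5.8]{BBH} says that each twist of the canonical triangulation is a regular triangulation, induced by the twist of an explicit height function.

The proof in~\cite{BBH} first shows by matrix computations that the twisted simplices form a triangulation. It then checks the local folding condition by an induction with thirty-six cases, two of which are written out. A further case analysis, based on a classification of circuits, shows that twists commute with flips. The closest later work that we know is a report of Bradley, Cyrusian, Jones, Tomba, and Tung~\cite{REU}. According to its abstract, it proves that the twist action on regular triangulations is free and gives an eigenbasis for the action on the secondary polytope. Other work on generalized snake posets concerns Ehrhart theory~\cite{BraunJal,LVW}.

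Our contribution is a proof of the regularity theorem (Theorem~\ref{thm:regularity}) that needs no determinants, circuits, or flips. Arrange the elements of the snake poset in a rectangular grid. The affine functions on the corresponding vertices are exactly the functions $g(\text{row})+h(\text{column})$. An elementary twist exchanges two entire rows or two entire columns, so it preserves these functions and is an affine symmetry (Theorem~\ref{thm:affine}). Only the untwisted height function remains to be checked, and for this the inequality $4>2+1$ suffices. The complete argument consists of Lemmas~\ref{lem:rectangle} and~\ref{lem:affine} and Subsections~\ref{sec:proofaffine} and~\ref{sec:proofregular}.

We also reprove the other theorems announced in the abstract of~\cite{BBH}, and we use no result of that paper. Unimodularity and the count of flips turn out to hold for all generalized snake words. So does the upper bound on the number of circuits suggested in~\cite[Remark 4.6]{BBH}.

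Several ingredients are known. Rows and columns present the toric ring of a planar distributive lattice as the edge ring of a bipartite graph; see Ohsugi and Hibi~\cite{OH} and, for convex polyominoes, Qureshi~\cite{Qureshi}. Lemma~\ref{lem:affine} is a linear version of this fact. The correspondence between circuits and cycles is classical for products of two simplices~\cite[Section 6.2]{DRS}, and the link between submodular heights and chains goes back to Lov\'asz~\cite{Lovasz}. We prove the versions we need. What we add is the description of twists in this model and the resulting proofs.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:snakes} introduces the grid and treats volumes, Section~\ref{sec:circuits} treats circuits, and Section~\ref{sec:twists} treats twists and flips. Section~\ref{sec:future} records what is left open. Statement numbers in~\cite{BBH} refer to the arXiv version.

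\section{Background and Notation}\label{sec:background}

\subsection{Triangulations}

We follow~\cite{DRS}. Triangulations of a polytope use only its vertex set $A$, and we identify each cell with its set of vertices. A height function $\omega:A\to\R$ induces the \emph{regular subdivision} $\cT(\omega)$. Its cells are the sets $\{x\in A:\ell(x)=\omega(x)\}$, where $\ell$ is affine and $\ell\le\omega$ on $A$. If an affine automorphism $\tau$ permutes $A$, then replacing $\ell$ by $\ell\circ\tau^{-1}$ gives
\begin{equation}\label{eq:transport}
\tau(\cT(\omega))=\cT(\omega\circ\tau^{-1}).
\end{equation}

A \emph{circuit} is a minimal affinely dependent set $Z\subseteq A$. The signs in its dependence split it into parts $Z_+$ and $Z_-$ whose convex hulls meet. A triangulation admits a \emph{flip} at $(Z_+,Z_-)$ if the sets $Z\setminus\{z\}$ with $z\in Z_+$ are faces and all have the same link. The flip replaces them by the sets $Z\setminus\{z\}$ with $z\in Z_-$, joined to that same link~\cite[Theorem 4.4.1]{DRS}.

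\subsection{Order polytopes}

Let $J(Q)$ be the lattice of filters of a finite poset $Q$, ordered by reverse inclusion. The \emph{order polytope} $\cO(Q)\subseteq\R^Q$ has as its vertices the indicator vectors $\bv_x$ of the filters $x\in J(Q)$. We identify $x$ with $\bv_x$. Since join and meet are intersection and union,
\begin{equation}\label{eq:modular}
\bv_x+\bv_y=\bv_{x\vee y}+\bv_{x\wedge y}.
\end{equation}
The dimension of $\cO(Q)$ is $|Q|$, which is the length of a maximal chain in $J(Q)$. The chains of $J(Q)$ are the faces of a unimodular triangulation of $\cO(Q)$, the \emph{canonical triangulation}. In particular, the normalized volume $\vol\cO(Q)$ is the number of linear extensions of $Q$~\cite{Stanley}.

\section{Generalized snake posets}\label{sec:snakes}

We begin by putting coordinates on the posets of~\cite[Definition 3.2]{BBH}.

\begin{definition}
A \emph{generalized snake word} of length $n\ge0$ is a word $\bw=\varepsilon w_1\cdots w_n$ with $w_i\in\{L,R\}$. Put $p_0=(0,0)$, and let $p_i-p_{i-1}$ be $(1,0)$ if $w_i=L$ and $(0,1)$ if $w_i=R$. The \emph{generalized snake poset} is
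\[
P=P(\bw)=\Sq_0\cup\dots\cup\Sq_n,\qquad \Sq_i=p_i+\{0,1\}^2,
\]
with the reverse of the coordinatewise order.
\end{definition}

Drawing $(1,0)$ down and to the left and $(0,1)$ down and to the right recovers the Hasse diagrams in~\cite{BBH}. The square $\Sq_i$ has \emph{top} $p_i$, \emph{bottom} $p_i+(1,1)$, and two \emph{side points}. An index $c$ with $1\le c<n$ is a \emph{turn} if $w_c\ne w_{c+1}$. Let $\cV$ be the set of words containing neither $LRL$ nor $RLR$, that is, with no two consecutive turns.

A \emph{row} of $P$ consists of all its points with a given first coordinate, and a \emph{column} of all those with a given second coordinate. A \emph{line} is a row or a column. Since both coordinates of $p_i$ are nondecreasing in $i$, we have the following.
\begin{itemize}
\item[$(*)$] For $i\ge1$, exactly two points of $\Sq_i$ lie in no earlier square, namely the bottom and one side point. The line through these two points meets no earlier square.
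\end{itemize}
Thus $P$ has $2n+4$ points and $n+4$ lines.

\begin{lemma}\label{lem:rectangle}
Any two incomparable points $x,y\in P$ are opposite corners of a rectangle formed by a straight strip of consecutive squares. Its other two corners are $x\vee y$ and $x\wedge y$.
\end{lemma}

\begin{proof}
Say $x\in\Sq_i$ and $y\in\Sq_j$ with $i\le j$. After exchanging the coordinates if necessary, $x=(a,b')$ and $y=(a',b)$ with $a<a'$ and $b<b'$. If $\beta_i,\beta_j$ are the second coordinates of $p_i,p_j$, then
\[
b'\le\beta_i+1\le\beta_j+1\le b+1\le b'.
\]
Hence $\beta_i=\beta_j$, and $\Sq_i,\dots,\Sq_j$ form a straight strip. The rectangle spanned by $x$ and $y$ is a substrip. Its other corners are the coordinatewise minimum and maximum of $x$ and $y$.
\end{proof}

In particular, $P$ is a distributive lattice. So is the poset $\hatP$ obtained by adjoining a new minimum $\widehat0$ and a new maximum $\widehat1$. By Birkhoff's theorem, $\hatP\cong J(Q_\bw)$, where $Q_\bw$ is the poset of meet-irreducibles of $\hatP$. The polytope $\cO(Q_\bw)$ therefore has vertex set $\hatP$, of size $2n+6$, and dimension $n+4$. We denote its canonical triangulation by $\cT_\bw$.

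\subsection{Affine functions}

Call $f:\hatP\to\R$ \emph{affine} if it is the restriction of an affine function on $\R^{Q_\bw}$. For any $f:\hatP\to\R$, put
\[
\Delta_if=f(p_i+(1,0))+f(p_i+(0,1))-f(p_i)-f(p_i+(1,1)).
\]

\begin{lemma}\label{lem:affine}
A function $f:\hatP\to\R$ is affine if and only if there are functions $g,h$ such that $f(a,b)=g(a)+h(b)$ for all $(a,b)\in P$. There is no condition at $\widehat0$ or $\widehat1$.
\end{lemma}

\begin{proof}
We show that both conditions are equivalent to $\Delta_0f=\dots=\Delta_nf=0$. These equations are independent by $(*)$, so their solution space has dimension $(2n+6)-(n+1)=n+5$. Affine functions are solutions by~\eqref{eq:modular}, and they also form a space of dimension $n+5$. Hence the solutions are exactly the affine functions.

Every function of the form $g(a)+h(b)$ on $P$ is a solution. Conversely, a solution $f$ has this form on $\Sq_0$ because $\Delta_0f=0$. Each later square $\Sq_i$ brings one new line. Choose the value of $g$ or $h$ on that line to fit $f$ at one of the two new points. Then $\Delta_if=0$ gives the fit at the other.
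\end{proof}

\subsection{Volumes}

This subsection concerns the order polytope of $P(\bw)$ itself and is not used later. The inequalities below are~\cite[Theorem 3.10]{BBH}; a refinement is given in~\cite{LVW}. We perform all the reflections of~\cite[Lemma 3.9]{BBH} at once by taking an absolute value, using the familiar encoding of shuffles by two-colored Motzkin paths.

\begin{theorem}\label{thm:volume}
For words of length $n$,
\[
\vol\cO(P(\varepsilon LRLR\cdots))\le\vol\cO(P(\bw))\le\vol\cO(P(\varepsilon LLLL\cdots)).
\]
Equality holds on the left exactly for alternating words, and on the right exactly for constant words.
\end{theorem}

\begin{proof}
Apart from its maximum and minimum, $P$ consists of the two chains $l_j=p_{j-1}+(1,0)$ and $r_j=p_{j-1}+(0,1)$, for $1\le j\le n+1$. The cover relations between the chains are $l_j>r_{j+1}$ for $w_j=L$ and $r_j>l_{j+1}$ for $w_j=R$.

In a shuffle of the chains, read from the top, let $j+d_j$ be the number of $l$'s among the first $2j$ entries. Then $d_0=d_{n+1}=0$ and $|d_{j+1}-d_j|\le1$. Each such integer sequence comes from $2^{e(d)}$ shuffles, where $e(d)=\#\{j:d_j=d_{j+1}\}$. The shuffle is a linear extension exactly when $d_j\ge0$ for $w_j=L$ and $d_j\le0$ for $w_j=R$.

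Since the signs are prescribed, $d$ is determined by $m_j=|d_j|$, and $e(m)=e(d)$. At a turn $c$, the step condition reads $m_c+m_{c+1}\le1$. Therefore $\vol\cO(P)=\sum_m2^{e(m)}$, summed over the nonnegative integer sequences with
\[
m_0=m_{n+1}=0,\qquad |m_{j+1}-m_j|\le1,\qquad m_cm_{c+1}=0\ \text{ for each turn }c.
\]
Adding a turn $c$ can only remove terms. It does remove the sequence with $m_c=m_{c+1}=1$ and all other entries zero. So the volume strictly decreases as the set of turns grows.
\end{proof}

\section{Circuits as cycles}\label{sec:circuits}

Let $B$ be the bipartite graph whose vertices are the lines of $P$ and whose edges are the points of $P$, each point joining its row to its column. Each square is a $4$-cycle, and $B$ is connected.

\begin{lemma}\label{lem:cycles}
For every word $\bw$, the circuits of the vertex set of $\cO(Q_\bw)$ are the cycles of $B$. The coefficients of the dependence are alternately $1$ and $-1$ around the cycle.
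\end{lemma}

\begin{proof}
An affine dependence is a vector in $\R^{\hatP}$ orthogonal to all affine functions. By Lemma~\ref{lem:affine}, this means that it vanishes at $\widehat0$ and $\widehat1$ and sums to zero along each line. Alternating signs on a cycle give such a vector. Conversely, the support of a nonzero dependence is a subgraph of $B$ with no vertex of degree one, so it contains a cycle.
\end{proof}

The next statement is~\cite[Theorem 4.12]{BBH} when $\bw\in\cV$.

\begin{corollary}\label{cor:unimodular}
For every word $\bw$, every triangulation of $\cO(Q_\bw)$ is unimodular.
\end{corollary}

\begin{proof}
If two full-dimensional simplices differ in one vertex, then the unique circuit in their union contains both exchanged vertices. Both have coefficient $\pm1$, so the two volumes agree by Cramer's rule. By basis exchange, every full-dimensional simplex is connected by such steps to a simplex of $\cT_\bw$.
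\end{proof}

Let $G(\bw)$ be the graph on $\{0,\dots,n\}$ in which two indices are adjacent when their squares meet. Its edges are the pairs $\{i,i+1\}$ and the pairs $\{c-1,c+1\}$ for turns $c$.\footnote{This is the geometric description of $G(\bw)$ in~\cite[Section 4]{BBH}. The edge list displayed there should be read as including $\{0,2\}$ when $w_1\ne w_2$.} For $H\subseteq\{0,\dots,n\}$, let $\Gamma(H)$ be the symmetric difference of the squares $\Sq_i$ with $i\in H$. Call $H$ \emph{connected} if it is nonempty and induces a connected subgraph. For $\bw\in\cV$, the following is~\cite[Theorem 4.5]{BBH}.

\begin{theorem}\label{thm:circuits}
For every word $\bw$, each circuit equals $\Gamma(H)$ for a unique $H$, and this $H$ is connected. The map $\Gamma$ is a bijection from connected sets to circuits if and only if $\bw\in\cV$.
\end{theorem}

\begin{proof}
The subsets of $P$ meeting every line in an even number of points form the binary cycle space of $B$. It has dimension $(2n+4)-(n+4)+1=n+1$, and its minimal nonempty members are the cycles. The squares are independent by $(*)$, so they form a basis. Thus $\Gamma$ is injective, and the circuits are the minimal nonempty sets of the form $\Gamma(H)$. If $H$ has several components and $K$ is one of them, then $\varnothing\ne\Gamma(K)\subsetneq\Gamma(H)$. This proves the first assertion.

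Now let $\bw\in\cV$, let $H$ be connected, and suppose $\Gamma(K)\subseteq\Gamma(H)$. We must show that $K=\varnothing$ or $K=H$. Let $h_i,k_i$ be the indicators of $i\in H$ and $i\in K$, and set $\Sq_{-1}=\Sq_{n+1}=\varnothing$.

For each $i$ with $-1\le i\le n$, the indicator of $\Gamma(H)$ takes the value $h_i+h_{i+1}\bmod2$ at some point that does not depend on $H$. For $i=-1$ and $i=n$, take the maximum and the minimum of $P$. Otherwise, consider the two points of $\Sq_i\cap\Sq_{i+1}$. The top of $\Sq_{i+1}$ lies in a third square only if $i$ is a turn, and the bottom of $\Sq_i$ only if $i+1$ is a turn. Since $\bw\in\cV$, one of them lies in no third square. Consequently,
\begin{equation}\label{eq:runs}
h_i=h_{i+1}\quad\Longrightarrow\quad k_i=k_{i+1}\qquad(-1\le i\le n).
\end{equation}
Since $H$ is connected, any $c\notin H$ between $\min H$ and $\max H$ is a turn with $c-1,c+1\in H$. One side point of $\Sq_c$ lies in $\Sq_c$ alone, and the other lies in exactly $\Sq_{c-1},\Sq_c,\Sq_{c+1}$. Neither is in $\Gamma(H)$, so $k_c=0$ and $k_{c-1}=k_{c+1}$. Together with~\eqref{eq:runs}, this shows that $k$ vanishes off $H$ and is constant on $H$, as required.

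Finally, suppose that $c$ and $c+1$ are both turns. Up to translation and exchange of coordinates, $\Gamma(\{c-1,c\})=\{0,2\}\times\{0,1\}$ and $\Gamma(\{c+1,c+2\})=\{1,3\}\times\{1,2\}$. These sets are disjoint, so the connected set $\{c-1,c,c+1,c+2\}$ does not give a circuit.
\end{proof}

\section{Twists and flips}\label{sec:twists}

\subsection{Statements of the theorems}

We first recall the twists and heights of~\cite[Section 5]{BBH}. Let $\bw\in\cV$ have turns $c_1<\dots<c_{t-1}$, and put $c_0=0$ and $c_t=n$. The \emph{ladders} of $P$ are the maximal straight strips
\[
\mL^k=\Sq_{c_{k-1}}\cup\dots\cup\Sq_{c_k}\qquad(1\le k\le t).
\]
A ladder whose steps are $R$ has the form $\{a,a+1\}\times I$ for an interval $I$, and its \emph{rungs} are the pairs $\{(a,b),(a+1,b)\}$ with $b\in I$. For a ladder whose steps are $L$, exchange the coordinates. When $n=0$, the single square counts as an $R$-ladder. The \emph{elementary twist} $\tau_k$ exchanges the two ends of every rung of $\mL^k$ and fixes the rest of $\hatP$. A \emph{twist} is a product of elementary twists.

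Label $\hatP$ as follows. Put $x_0=\widehat1$ and $x_{2n+5}=\widehat0$. Let $x_1>x_2$ and $x_3>x_4$ be the first two rungs of $\mL^1$. For $i\ge1$, let $x_{2i+3}>x_{2i+4}$ be the two new points of $\Sq_i$. Let $\rho(x)$ be the position of $x$, counted from zero, in the list
\[
x_0,\ x_2,x_1,\ x_4,x_3,\ \dots,\ x_{2n+4},x_{2n+3},\ x_{2n+5}.
\]
The \emph{canonical height function} is $\omega=2^\rho$, so that
\begin{equation}\label{eq:height}
\omega(x_{2j-1})=2^{2j},\qquad\omega(x_{2j})=2^{2j-1}\qquad(1\le j\le n+2).
\end{equation}
The \emph{twisted height function} of a twist $\tau$ is $\omega_\tau=\omega\circ\tau$.

\begin{example}
For $\bw=\varepsilon RRLLR$, the points of $P$ form the array
\[
\begin{matrix}
x_1&x_3&x_5&x_7&\\
x_2&x_4&x_6&x_8&\\
&&x_9&x_{10}&x_{13}\\
&&x_{11}&x_{12}&x_{14}
\end{matrix}
\]
Here $\tau_1$ exchanges the first two rows, $\tau_2$ the third and fourth columns, and $\tau_3$ the last two rows.
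\end{example}

Our first theorem contains the compatibility of twists and flips proved in~\cite[Theorem 5.6]{BBH}.

\begin{theorem}\label{thm:affine}
Let $\bw\in\cV$. Every twist $\tau$ satisfies $\tau^2=\mathrm{id}$ and extends to an affine automorphism of $\cO(Q_\bw)$. Hence $\tau$ preserves circuits and triangulations, and carries a flip at $Z$ to a flip at $\tau(Z)$. Moreover, $\tau(\cT(\eta))=\cT(\eta\circ\tau)$ for every height function $\eta$.
\end{theorem}

The second is the regularity theorem~\cite[Theorem 5.8]{BBH}.

\begin{theorem}\label{thm:regularity}
Let $\bw\in\cV$. The canonical triangulation $\cT_\bw$ is the regular triangulation induced by $\omega$. For every twist $\tau$, the collection $\tau(\cT_\bw)$ is a regular triangulation of $\cO(Q_\bw)$, induced by $\omega_\tau$.
\end{theorem}

The last two are~\cite[Theorems 5.1 and 5.2]{BBH}. The first was stated there for $\bw\in\cV$. The second is equivalent to the classical description of the triangulations of a prism over a simplex~\cite[Section 6.2]{DRS}.

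\begin{theorem}\label{thm:flips}
For every word $\bw$ of length $n$, the triangulation $\cT_\bw$ has exactly $n+1$ flips, one at each square.
\end{theorem}

\begin{theorem}\label{thm:cayley}
For $\bw=\varepsilon L^n$, the flip graph of $\cO(Q_\bw)$ is the Cayley graph of $\mathfrak S_{n+2}$ with respect to the adjacent transpositions.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:affine}}\label{sec:proofaffine}

Consider an $R$-ladder $\mL^k=\Sq_i\cup\dots\cup\Sq_j=\{a,a+1\}\times I$. We claim that it contains all of rows $a$ and $a+1$. Since the ladder is maximal and $\bw$ avoids $RLR$, each of the letters $w_{i-1},w_i,w_{j+1},w_{j+2}$ whose index lies in $\{1,\dots,n\}$ equals $L$. So $\Sq_{i-1}$ and $\Sq_{j+1}$, when present, meet the two rows only in the points they share with the ladder. All earlier squares lie in rows at most $a-1$, and all later squares in rows at least $a+2$. This proves the claim.

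Thus $\tau_k$ acts on all of $P$ by $(u,b)\mapsto(s(u),b)$, where $s$ transposes $a$ and $a+1$. Symmetrically, the twist of an $L$-ladder transposes two columns. In either case, composition with $\tau_k$ preserves functions of the form $g(u)+h(b)$. By Lemma~\ref{lem:affine}, every coordinate of $x\mapsto\bv_{\tau_k(x)}$ is then an affine function. Hence $\tau_k$ extends to an affine map, which is invertible because it permutes an affinely spanning set.

Row transpositions commute with column transpositions. Two different $R$-ladders are separated by at least two steps $L$, so they occupy disjoint pairs of rows, and likewise for $L$-ladders and columns. The $\tau_k$ are therefore commuting involutions, and every twist is its own inverse. Affine automorphisms preserve circuits, triangulations, and flips, and the last assertion is~\eqref{eq:transport}. \qed

\subsection{Proof of Theorem~\ref{thm:regularity}}\label{sec:proofregular}

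The square $\Sq_i$ has $x_{2i+3}$ as a side point and $x_{2i+4}$ as its bottom, and its top is among $x_1,\dots,x_{2i+2}$. The other side point has positive height, so~\eqref{eq:height} gives
\[
\Delta_i\omega>2^{2i+4}-2^{2i+3}-2^{2i+2}>0.
\]
Let $x,y\in\hatP$ be incomparable. The sum of $\Delta_i\omega$ over the squares of the rectangle in Lemma~\ref{lem:rectangle} telescopes, and yields
\[
\omega(x)+\omega(y)>\omega(x\vee y)+\omega(x\wedge y).
\]
If an affine function $\ell\le\omega$ agreed with $\omega$ at both $x$ and $y$, then~\eqref{eq:modular} would give
\[
\omega(x)+\omega(y)=\ell(x\vee y)+\ell(x\wedge y)\le\omega(x\vee y)+\omega(x\wedge y),
\]
a contradiction. So every cell of $\cT(\omega)$ is a chain, that is, a face of $\cT_\bw$. Since these cells cover the polytope, $\cT(\omega)=\cT_\bw$. By Theorem~\ref{thm:affine}, $\tau(\cT_\bw)$ is a triangulation and equals $\cT(\omega_\tau)$. \qed

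\subsection{Proof of Theorem~\ref{thm:flips}}

Suppose that $\cT_\bw$ has a flip at $(Z_+,Z_-)$. Then $Z_-$ and all proper subsets of $Z_+$ are faces. The set $Z_+$ is not a face, since its convex hull meets that of $Z_-$. So $Z_+$ is a minimal non-chain, that is, an incomparable pair $\{x,y\}$. By Lemma~\ref{lem:cycles}, $Z$ is a $4$-cycle of $B$ with opposite edges $x$ and $y$. It therefore consists of the four corners of the rectangle in Lemma~\ref{lem:rectangle}.

If this rectangle is a single square, then $Z\setminus\{x\}$ and $Z\setminus\{y\}$ are saturated chains with the same ends. They have the same link, so the flip exists. Otherwise, by symmetry, $x=(a,b+1)$ and $y=(a',b)$ with $a'\ge a+2$. The point $(a+1,b+1)$ is then in the link of $Z\setminus\{y\}$ but is incomparable with $y$, so the links differ. The $n+1$ flips at squares are distinct because they create different edges $\{x,y\}$. \qed

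\subsection{Proof of Theorem~\ref{thm:cayley}}

Here $P=\{0,\dots,n+1\}\times\{0,1\}$. By Lemma~\ref{lem:cycles}, a full-dimensional simplex consists of $\widehat0$, $\widehat1$, and a spanning tree of $B=K_{n+2,2}$. It thus contains both points of one row and one point of every other row.

Given a triangulation $\cT$ and rows $i\ne j$, write $i\to j$ if $\{(i,0),(j,1)\}$ is an edge of $\cT$. We cannot have both $i\to j$ and $j\to i$, since the two segments have the same midpoint. A maximal simplex of $\cT$ with full row $k$ contains $(i,0)$ only if $i\to k$, and $(i,1)$ only if $k\to i$, for $i\ne k$. So there is at most one such simplex $\sigma_k$. By Corollary~\ref{cor:unimodular}, $\cT$ has as many maximal simplices as $\cT_\bw$, namely $n+2$, so every $\sigma_k$ exists. Hence any two rows are related. Also, $i\to k\to j$ puts $(i,0)$ and $(j,1)$ in $\sigma_k$, so $i\to j$. Thus $\to$ is a total order on the rows, and it determines $\cT$.

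The canonical triangulation gives the natural order, and its flip at $\Sq_i$ reverses only the relation $i\to i+1$. By Lemma~\ref{lem:affine}, every permutation of the rows is an affine symmetry. So every total order occurs, and by Theorem~\ref{thm:flips} its neighbors are obtained by exchanging two consecutive entries. \qed

\section{Future Directions}\label{sec:future}

For $\bw\in\cV$, it is conjectured in~\cite[Section 6]{BBH} that every triangulation of $\cO(Q_\bw)$ is regular, and that every vertex of the flip graph of regular triangulations has degree $n+1$. We do not settle these conjectures. By Lemma~\ref{lem:affine}, they are questions about the subpolytope of a product of two simplices whose vertices are the edges of $B$, and this may be a convenient setting in which to study them.

\end{document}
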